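\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\htau}{\hat{\tau}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Rank shift conditions and Liouville integrability]{Higher rank shift conditions and Liouville integrability of the C-Toda and B-Toda hierarchies}
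\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Yu obtained the C-Toda and B-Toda hierarchies, in Lax form, from a rank one shift condition on symmetric moment matrices and a rank two shift condition on skew symmetric ones. We extend these conditions to ranks $r$ and $2r$. Each gives a hierarchy of local polynomial equations with $r+1$ fields per site. All flows are Hamiltonian for a local quadratic Poisson bracket, and the two hierarchies are linked by Poisson Miura maps. For every $r\geq1$ and every period $N\geq2$ we prove that both hierarchies are Liouville integrable, with an explicit list of independent Hamiltonians, and we linearise the flows on the Prym variety of a curve of genus $(N-1)(r+1)$.
\end{abstract}

\maketitle

\section{Introduction}
Many integrable lattices can be read off from random matrix models. The moments of a model form a semi-infinite matrix $m_\infty$, a triangular factorisation of $m_\infty$ produces a Lax matrix, and deformations of the weight produce commuting flows. A general $m_\infty$ leads to the 2d-Toda hierarchy \cite{avm99}, a Hankel matrix to the Toda lattice, and a skew symmetric matrix to the Pfaff lattice \cite{ahvm99}.

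The Cauchy two-matrix model \cite{bgs09} and the Bures ensemble \cite{fk16} have moments with kernels $1/(x+y)$ and $(x-y)/(x+y)$. If $\Lambda$ is the shift matrix and $\alpha$ is the column of single moments, their moment matrices satisfy, respectively,
\begin{align}
m_\infty^\top&=m_\infty, & \Lambda m_\infty+m_\infty\Lambda^\top&=\alpha\alpha^\top,\label{shiftC}\\
m_\infty^\top&=-m_\infty, & \Lambda m_\infty+m_\infty\Lambda^\top&=\Lambda\alpha\alpha^\top-\alpha\alpha^\top\Lambda^\top,\label{shiftB}
\end{align}
where the two Cauchy weights are taken equal. The first condition comes from \cite{bgs10}. The first flows are the C-Toda lattice \cite{chl18,ll19} and the B-Toda lattice \cite{chhl18,hit01}. Li and Yu \cite{ly19} derived the full hierarchies from \eqref{shiftC} and \eqref{shiftB} and wrote their Lax matrices as ratios of band matrices. Integrability in \cite{ly19} refers to the Lax form. Poisson structures and the number of independent integrals are not considered there.

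The work closest to ours falls into three groups.
\begin{itemize}
\item Symmetric and skew symmetric reductions without a rank condition have infinitely many fields. They are studied in \cite{cd26,gwrc24,kz21,kz22}, partly under the same names C-Toda and B-Toda, and spectral curves with an involution appear in \cite{kz21}. Finite rank constraints without the symmetry appear in \cite{lywc24,tsuchida18}, and \cite{tsuchida18} contains conservation laws and, in a special case, a Hamiltonian structure. For Hamiltonian structures of rational reductions of 2d-Toda see \cite{bcrr17,qz26}.
\item The Cauchy and Bures kernels have two-parameter, matrix-valued and multiple versions \cite{clty20,lsyz23,manas26}. The finite C-Toda and B-Toda lattices are tied to Degasperis--Procesi and Novikov peakons \cite{chl18,chlz18}, whose Lax matrices carry quadratic Poisson structures \cite{afr22}. Chang \cite{chang25} found a lattice which is mapped to both the B-Toda and the C-Toda lattice by B\"acklund transformations.
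\item The case $\alpha=0$ of \eqref{shiftC} gives the Volterra lattice, whose periodic version is integrable on hyperelliptic Prym varieties \cite{fv01}. Commuting Hamiltonians for brackets of reflection equation type, which is the type used below, are constructed in \cite{schrader14,sklyanin88}.
\end{itemize}

In this paper $\alpha$ is a matrix with an arbitrary number $r$ of columns, so that the right hand sides of \eqref{shiftC} and \eqref{shiftB} have generic ranks $r$ and $2r$. The hierarchies of \cite{ly19} are the case $r=1$. We write every flow as a closed local polynomial system and show that it is Hamiltonian. The main results, Theorems \ref{thmC} and \ref{thmB}, state that both hierarchies are Liouville integrable on $N$-periodic data, for all $r\geq1$ and $N\geq2$. For odd $r$, for example, the phase space has dimension $N(r+1)$, there are $r+1$ independent Casimir functions, and a complete set of Hamiltonians is
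\begin{align*}
H_k=\frac1k\Tr L^k,\qquad 1\leq k<\frac{(r+1)N}{2},\quad N\nmid k,
\end{align*}
where $L$ is the Lax matrix and $\Tr$ is the trace over one period. Theorem \ref{thmPrym} linearises the flows on a Prym variety. To our knowledge, these three theorems are new already for $r=1$. The bracket on general matrices that we start from is known \cite{cm13,lp89,or89}. Our contribution is to show that the shift conditions define Poisson submanifolds for it, and that the hierarchy supplies a complete set of integrals on them.

Section \ref{sec:review} collects the facts we need about quadratic Poisson brackets. The symmetric case occupies Section \ref{sec:C}, where we derive the local flows and their Hamiltonian form, prove Liouville integrability and study the spectral curve. In Section \ref{sec:B} we factorise the Lax matrix of the skew symmetric case and carry the results over by Miura maps. Section \ref{sec:end} lists some questions that remain.

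\section{Review of quadratic Poisson brackets}\label{sec:review}
This section fixes the notation and recalls two Poisson brackets, first for finite matrices and then for periodic ones.

\subsection{Notation}
Matrices are complex unless stated otherwise, and $\Lambda=(\delta_{i+1,j})$. We write $X_+$, $X_0$, $X_-$ for the strictly upper triangular, diagonal and strictly lower triangular parts of $X$, and put $\pi_\pm(X)=X_\pm+\frac12X_0$. The \emph{order} of $X$ is the largest $k$ such that $X_{n,n+k}\neq0$ for some $n$. A matrix is \emph{Hessenberg} if its order is at most $1$, and \emph{banded} if it has finitely many nonzero diagonals. On $\C^r$ we use the bilinear form $x\cdot y=x^\top y$, with orthogonal group $O(r)$. Gradients are defined by $df(\delta L)=\tr(\nabla f\,\delta L)$, and $X_f=\{\,\cdot\,,f\}$ is the Hamiltonian vector field of $f$.

\subsection{Two Brackets on Matrices}
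The first is the Sklyanin bracket \cite{sts83},
\begin{align}\label{sk}
X_fB=\pi_+(B\nabla f)B-B\pi_+(\nabla fB)=B\pi_-(\nabla fB)-\pi_-(B\nabla f)B.
\end{align}
In entries it reads $2\{B_{ij},B_{kl}\}=(\sgn(k-i)+\sgn(l-j))B_{il}B_{kj}$, so transposition preserves it. The two expressions in \eqref{sk} show that lower bidiagonal matrices form a Poisson submanifold.

The second, which we call the \emph{quadratic bracket}, is given by
\begin{align}\label{quad}
X_fL=Y_fL+LY_f^\top,\qquad Y_f=\pi_+(L\nabla f)-\pi_+(\nabla fL)^\top,
\end{align}
or, in entries,
\begin{align}\label{entries}
\begin{aligned}
2\{L_{ij},L_{kl}\}&=(\sgn(k-i)+\sgn(l-j))L_{il}L_{kj}\\
&\quad+(\sgn(k-j)+1)L_{ik}L_{jl}+(\sgn(l-i)-1)L_{ki}L_{lj}.
\end{aligned}
\end{align}
Its Jacobi identity is a case of the following theorem \cite{lp89,or89}. If an operator $R$ and its skew part both solve the modified Yang--Baxter equation, then
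\begin{align*}
[R(L\nabla f+\nabla fL),L]+LR^*([\nabla f,L])+R^*([\nabla f,L])L
\end{align*}
are the Hamiltonian vector fields of a Poisson bracket. Take $RX=X_+-X_--X_0-2X_+^\top$, the difference of the projections onto skew symmetric and lower triangular matrices. Its skew part is $X\mapsto X_+-X_-$, and the expression above equals $4X_fL$. Formula \eqref{entries} is also the bracket on bilinear forms of \cite{cm13}.

We can rewrite \eqref{quad} as
\begin{align}\label{quad2}
\begin{gathered}
X_fL=LZ_2-Z_1L,\\
Z_1=\pi_-(L\nabla f)+\pi_+(\nabla fL)^\top,\qquad Z_2=\pi_-(\nabla fL)+\pi_+(L\nabla f)^\top.
\end{gathered}
\end{align}
Here $Z_1$ and $Z_2$ are lower triangular with the same diagonal. Hence Hessenberg matrices form a Poisson submanifold, and so do lower triangular matrices with a prescribed diagonal. By \eqref{quad}, the same holds for symmetric matrices.

The two brackets are related by congruence. This is known \cite{cm17}, and we give the proof to fix the normalisation.

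\begin{lemma}\label{congruence}
Let $B$ carry the Sklyanin bracket and $K$ the quadratic bracket, with $\{B_{ij},K_{kl}\}=0$. Then $(B,K)\mapsto B^\top KB$ and $B\mapsto BB^\top$ are Poisson maps to the quadratic bracket.
\end{lemma}
\begin{proof}
Let $L=B^\top KB$. The gradients of $f(L)$ with respect to $K$ and $B$ are $\nabla_K=B\nabla fB^\top$ and $\nabla_B=\nabla fB^\top K+\nabla f^\top B^\top K^\top$. Thus
\begin{align*}
\nabla_BB=\nabla fL+(L\nabla f)^\top,\qquad B\nabla_B=\nabla_KK+(K\nabla_K)^\top.
\end{align*}
Let $Y'$ be built from $K$ and $\nabla_K$ as in \eqref{quad}. Then $\pi_+(\nabla_BB)=(L\nabla f)^\top-Y_f^\top$ and $\pi_+(B\nabla_B)=(K\nabla_K)^\top-Y'^\top$. Since $(K\nabla_K)^\top B=B(L\nabla f)^\top$, the Hamiltonian flow is
\begin{align*}
\dot B=BY_f^\top-Y'^\top B,\qquad \dot K=Y'K+KY'^\top,
\end{align*}
and therefore $\dot L=Y_fL+LY_f^\top$. The second claim follows from the first, because the quadratic bracket vanishes at $K=I$ and $B\mapsto B^\top$ is Poisson.
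\end{proof}

\subsection{Periodic Matrices}
Formula \eqref{entries} involves only the indices $i,j,k,l$, so it defines a translation invariant Poisson bracket on polynomials in the entries of a bi-infinite Hessenberg matrix. This bracket is \emph{local}: it vanishes when $\min(k,l)\geq\max(i,j)+2$.

Call $X$ \emph{periodic} if $X_{i+N,j+N}=X_{ij}$, and put $\Tr X=\sum_{n=0}^{N-1}X_{nn}$. Let $T$ shift both indices by $N$. By locality the sum $\sum_{n\in\mathbb Z}\{f,T^nh\}$ is finite, and it defines a Poisson bracket on periodic Hessenberg matrices in the usual way. Formulas \eqref{quad} and \eqref{quad2} remain valid, with the gradient taken with respect to $\Tr$. The matrix $Y_f$ is periodic and banded, and it is unchanged when a matrix of order at most $-2$ is added to $\nabla f$. The same construction applies to \eqref{sk} on bidiagonal matrices. Lemma \ref{congruence} carries over to periodic lower bidiagonal $B$ and lower triangular $K$, since each entry of $B^\top KB$ and $BB^\top$ involves finitely many entries of $B$ and $K$.

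A periodic matrix $X$ of finite order has the $N\times N$ Floquet matrix
\begin{align*}
X(w)_{ij}=\sum_{n\in\mathbb Z}X_{i,j+nN}\,w^n,\qquad 0\leq i,j\leq N-1.
\end{align*}
The map $X\mapsto X(w)$ is an algebra isomorphism onto matrices over $\C((w^{-1}))$, and it sends $\Lambda^N$ to $wI$. The number $\Tr X$ is the constant term of $\tr X(w)$. If $X$ is banded, then $X^\top(w)=X(w^{-1})^\top$.

\section{Symmetric reduction and the C-Toda hierarchy of rank $r$}\label{sec:C}
We first turn \eqref{shiftC} into local equations and close them periodically. The Hamiltonian form then follows from Section \ref{sec:review}. The main work is the count of independent integrals in Subsection \ref{sub:liouville}.

\subsection{Rank $r$ Shift Condition and Local Flows}
Let $m_\infty$ satisfy \eqref{shiftC}, where $\alpha$ has $r$ columns, and let
\begin{align}\label{time}
\p_{t_k}m_\infty=\Lambda^km_\infty+m_\infty\Lambda^{\top k},\qquad \p_{t_k}\alpha=\Lambda^k\alpha.
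\end{align}
An example is a sum of $r$ Cauchy moment matrices with different weights. Assume that the leading principal minors $\tau_n$ are nonzero. Write $m_\infty=S^{-1}S^{-\top}$ with $S$ lower triangular, and put $L=S\Lambda S^{-1}$ and $\sigma=S\alpha$. The rows of $\sigma$ are regarded as vectors $\sigma_n\in\C^r$. Condition \eqref{shiftC} becomes $L+L^\top=\sigma\sigma^\top$. Since $L$ is Hessenberg, this means
\begin{align}\label{laxC}
L=A+\pi_-(\sigma\sigma^\top),\qquad A=a\Lambda-\Lambda^\top a,\qquad a=\diag(a_n),
\end{align}
with $a_n=S_{nn}/S_{n+1,n+1}$.

\begin{proposition}\label{flowsC}
Put $Y_k=(L^k)_+-((L^k)_+)^\top$. Then $\p_{t_k}L=[Y_k,L]$ and
\begin{align}\label{hierC}
\p_{t_k}a_n=a_n\big((L^k)_{n+1,n+1}-(L^k)_{nn}\big),\qquad \p_{t_k}\sigma=Y_k\sigma.
\end{align}
At each site, the right hand sides are polynomials in the fields at finitely many neighbouring sites. Every sequence $(a_n,\sigma_n)_{n\geq0}$ with all $a_n\neq0$ comes from a solution of \eqref{shiftC}.
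\end{proposition}
\begin{proof}
Let $Y=(\p_{t_k}S)S^{-1}+L^k$. Then $\p_{t_k}L=[Y,L]$, $\p_{t_k}\sigma=Y\sigma$ and $Y_+=(L^k)_+$. Differentiating $Sm_\infty S^\top=I$ gives $Y+Y^\top=0$. Hence $Y=Y_k$ and $\p_{t_k}\log S_{nn}=-(L^k)_{nn}$, which proves \eqref{hierC}. As $L$ is Hessenberg, $(L^k)_{ij}$ with $j\geq i$ involves only sites within distance $k$ of $i$.

Conversely, given \eqref{laxC}, let the $n$-th row of $S^{-1}$ be the top row of $L^n$. Then $S^{-1}$ is lower triangular and invertible, and $\Lambda S^{-1}=S^{-1}L$. So $m_\infty=S^{-1}S^{-\top}$ and $\alpha=S^{-1}\sigma$ satisfy \eqref{shiftC}.
\end{proof}

We call \eqref{hierC} the \emph{C-Toda hierarchy of rank $r$}. Its first flow is
\begin{align}\label{firstC}
\p_{t_1}a_n=\tfrac12a_n(\sigma_{n+1}\cdot\sigma_{n+1}-\sigma_n\cdot\sigma_n),\qquad
\p_{t_1}\sigma_n=a_n\sigma_{n+1}-a_{n-1}\sigma_{n-1}.
\end{align}

\begin{remark}
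For $r=1$ this is the hierarchy of \cite{ly19}, in the variables given by $a_n^2=\tau_n\tau_{n+2}/\tau_{n+1}^2$ and $\sigma_n^2=\p_{t_1}\log(\tau_{n+1}/\tau_n)$. For general $r$, equation \eqref{firstC} can also be obtained by imposing a symmetry on the first flow of Tsuchida's generalised Toda hierarchy \cite{tsuchida18}.
\end{remark}

\subsection{Hamiltonian Structure of the Periodic Hierarchy}
Being local, \eqref{hierC} makes sense for $n\in\mathbb Z$. Fix $N\geq2$ and $\epsilon=\pm1$, and impose
\begin{align}\label{periodic}
a_{n-N}=a_n,\qquad \sigma_{n-N}=g\sigma_n,\qquad g\in O(r),\quad\det g=\epsilon.
\end{align}
The data $(a_0,\dots,a_{N-1},\sigma_0,\dots,\sigma_{N-1},g)$ form a smooth irreducible variety $\tM$. The word \emph{generic} always refers to a nonempty Zariski open set.

Let $\cM$ be the set of matrices \eqref{laxC} obtained from data in which all $a_n\neq0$ and the $\sigma_n$, $n\in\mathbb Z$, span $\C^r$. A spanning family is determined by its Gram matrix up to a unique orthogonal transformation, and locally it can be recovered holomorphically from finitely many Gram entries. Thus $\cM$ is the quotient of an open subset of $\tM$ by a free action of $O(r)$. It is a complex manifold of dimension $N(r+1)$, on which entries of $L$ serve as local coordinates. As $\epsilon$ takes both values, we obtain all periodic Hessenberg matrices with $L_{n,n+1}\neq0$ and $\operatorname{rank}(L+L^\top)=r$.

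Summing a geometric series gives
\begin{align}\label{floquet}
L(w)_{ij}=A(w)_{ij}+\tfrac12\sgn(i-j)\,\sigma_i\cdot\sigma_j+\tfrac12\,\sigma_i\cdot(w+g)(w-g)^{-1}\sigma_j.
\end{align}
So $L(w)$ is rational, and $g^\top=g^{-1}$ implies
\begin{align}\label{skew}
L(w^{-1})^\top=-L(w).
\end{align}
Define the spectral polynomial
\begin{align*}
F(z,w)=w\det(w-g)\det(z-L(w)),
\end{align*}
and put $\varpi=a_0\cdots a_{N-1}$ and $\eta=(-1)^{N+r}\epsilon$.

\begin{lemma}\label{shape}
We have
\begin{align}\label{F}
\begin{gathered}
F=-\varpi(w^{r+2}+\eta)+\sum_{j=0}^N\sum_{k=1}^{r+1}F_{jk}z^jw^k,\\
F_{j,r+2-k}=(-1)^j\eta F_{jk},\qquad F_{N,r+1}=1.
\end{gathered}
\end{align}
\end{lemma}
\begin{proof}
By continuity we may assume that $g$ has distinct eigenvalues. At each of them $L(w)$ has at most a simple pole, with a residue of rank at most one. Hence $F$ has no poles for $w\in\C^*$. As $w\to\infty$, the matrix $L(w)$ tends to a Hessenberg matrix apart from the term $a_{N-1}w$ in the entry $(N-1,0)$. So $\det(z-L(w))=-\varpi w+O(1)$. Finally, \eqref{skew} and $\det(1-wg)=(-1)^r\epsilon\det(w-g)$ give
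\begin{align}\label{symF}
w^{r+2}F(-z,w^{-1})=\eta F(z,w),
\end{align}
which yields the behaviour at $w=0$ and the symmetry of the coefficients.
\end{proof}

\begin{proposition}\label{hamC}
The quadratic bracket restricts to $\cM$. The functions $H_k=\frac1k\Tr L^k$ are in involution, and $X_{H_k}$ is the $t_k$-flow \eqref{hierC}. The coefficients of $\det(w-g)$ and of $F(0,w)$ are Casimir functions.
\end{proposition}
\begin{proof}
The matrix $X_fL$ is Hessenberg by \eqref{quad2}, and \eqref{quad} gives
\begin{align*}
X_f(L+L^\top)=(Y_f\sigma)\sigma^\top+\sigma(Y_f\sigma)^\top.
\end{align*}
Since $Y_f$ is periodic and banded, $Y_f\sigma$ satisfies \eqref{periodic} with the same $g$. So $X_f$ is induced by the vector field $\dot a_n=(X_fL)_{n,n+1}$, $\dot\sigma=Y_f\sigma$, $\dot g=0$ on $\tM$. It is therefore tangent to $\cM$ and annihilates $\det(w-g)$.

We have $\nabla H_k=L^{k-1}$, so $Y_{H_k}=Y_k$ and $X_{H_k}L=[Y_k,L]$. Hence $\{H_l,H_k\}=\Tr(L^{l-1}[Y_k,L])=0$.

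For any $f$, write $\tr(L\nabla f)(w)=\tr(\nabla fL)(w)=\sum_n\theta_nw^n$ and put $\theta(w)=\sum_{n>0}\theta_nw^n$. Then $\tr Y_f(w)=\theta(w)-\theta(w^{-1})$, and therefore
\begin{align*}
X_f\det L(w)=\big(\tr Y_f(w)+\tr Y_f(w^{-1})\big)\det L(w)=0.
\end{align*}
This proves the claim about $F(0,w)$.
\end{proof}

The first two Hamiltonians, with sums over one period, are
\begin{align}\label{H12}
H_1=\tfrac12\sum\sigma_n\cdot\sigma_n,\qquad
H_2=\sum\big(\tfrac18(\sigma_n\cdot\sigma_n)^2+a_n\,\sigma_n\cdot\sigma_{n+1}-a_n^2\big).
\end{align}

\begin{remark}
For $r=1$ the bracket is induced by
\begin{align*}
\{\sigma_n,\sigma_{n+1}\}&=a_n,&\{\sigma_n,a_n\}&=\tfrac12\sigma_na_n,\\
\{a_n,\sigma_{n+1}\}&=\tfrac12a_n\sigma_{n+1},&\{a_n,a_{n+1}\}&=\tfrac12a_na_{n+1}.
\end{align*}
Up to scaling, this is the quadratic bracket of the ordinary Toda lattice. The C-Toda lattice is the flow of $\frac12\sum\sigma_n^2$ in this bracket.
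\end{remark}

\subsection{Liouville Integrability}\label{sub:liouville}
Let $\delta=\epsilon$ if $N$ and $r$ are both even, and $\delta=0$ otherwise. Put
\begin{align}\label{cd}
c=r+1+\delta,\qquad d=\tfrac12\big((N-1)(r+1)-\delta\big),
\end{align}
so that $2d+c=\dim\cM$. With $l$ and $j$ running over integers, let
\begin{align}\label{gaps}
\cK=\big\{\,lN+j:\ 0\leq l\leq r/2,\ \ 1\leq j\leq N-1,\ \ (-1)^j=\epsilon\text{ if }l=r/2\,\big\}.
\end{align}
This set has $d$ elements.

\begin{theorem}\label{thmC}
For all $r\geq1$, $N\geq2$ and $\epsilon=\pm1$, the C-Toda hierarchy of rank $r$ is Liouville integrable on $\cM$. More precisely, the bracket has generic rank $2d$, and there are $c$ independent Casimir functions among the coefficients of $\det(w-g)$ and $F(0,w)$. Together with the $H_k$, $k\in\cK$, they form $d+c$ functions in involution whose differentials are generically independent.
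\end{theorem}

The proof rests on three lemmas. Call $L\in\cM$ \emph{regular} if the following hold.
\begin{enumerate}
\item[(R1)] The matrix $g$ has $r$ distinct eigenvalues, and for each eigenvalue $\gamma$ the polynomial $F(z,\gamma)$ has degree $N-1$ and simple roots.
\item[(R2)] If $w\in\C^*$ is not an eigenvalue of $g$, then all eigenspaces of $L(w)$ are one-dimensional.
\end{enumerate}

\begin{lemma}\label{independent}
At a regular point, the vectors $X_{H_k}$, $k\in\cK$, are linearly independent.
\end{lemma}
\begin{proof}
The matrix $Y_k$ has order exactly $k$, because all $a_n\neq0$. So a linear relation would give a periodic, banded, skew symmetric matrix $Y$ which commutes with $L$ and has order $lN+j\in\cK$. By (R2) there is a unique expansion
\begin{align}\label{expansion}
Y(w)=\sum_{i=0}^{N-1}f_i(w)L(w)^i,
\end{align}
where the $f_i$ are rational and have no poles in $\C^*$ outside the spectrum of $g$.

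Let $w$ tend to an eigenvalue $\gamma$ of $g$. By (R1), $N-1$ eigenvalues $z_1,\dots,z_{N-1}$ of $L(w)$ tend to distinct finite limits, and the remaining one, $z_0$, tends to infinity. The values of $\sum_if_i(w)z^i$ at $z_0,\dots,z_{N-1}$ are eigenvalues of $Y(w)$, so they stay bounded. The coefficients of the Lagrange polynomials $\prod_{n\neq i}(z-z_n)/(z_i-z_n)$ stay bounded too. Hence the $f_i$ are holomorphic at $\gamma$, and so they are Laurent polynomials.

From $Y(w^{-1})^\top=-Y(w)$, \eqref{skew} and the uniqueness of \eqref{expansion} we get
\begin{align}\label{parity}
f_i(w^{-1})=(-1)^{i+1}f_i(w).
\end{align}
Thus, if $f_i\neq0$, its highest and lowest powers are $w^{l_i}$ and $w^{-l_i}$ for some $l_i\geq0$. The matrices $f_i(\Lambda^N)L^i$ have the distinct orders $l_iN+i$, and the largest of these must be $lN+j$. In particular $f_j\neq0$. Let $h$ be the largest index with $f_h\neq0$. Then $h\geq j\geq1$ and $l_h\leq l$, with $l_h=l$ only if $h=j$.

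Dividing the bounded quantity $\sum_{i\leq h}f_i(w)z_0^i$ by $z_0^h$ and letting $w\to\gamma$, we find $f_h(\gamma)=0$. So the polynomial $w^{l_h}f_h$, of degree $2l_h$, has $r$ distinct roots, and
\begin{align*}
r\leq2l_h\leq2l\leq r.
\end{align*}
It follows that $l=r/2$, that $h=j$, and that $f_j$ is a nonzero multiple of $w^{-r/2}\det(w-g)$. Under $w\mapsto w^{-1}$ this function is multiplied by $\epsilon$. Now \eqref{parity} gives $(-1)^{j+1}=\epsilon$, which contradicts \eqref{gaps}.
\end{proof}

In the next two proofs $g$ has distinct eigenvalues. We normalise its eigenvectors $e_\gamma$ so that $e_\gamma\cdot e_{\gamma'}$ is $1$ if $\gamma\gamma'=1$ and $0$ otherwise. For the data
\begin{align}\label{special}
\sigma_0=\sum_\gamma v_\gamma e_\gamma,\qquad\sigma_1=\dots=\sigma_{N-1}=0,
\end{align}
formula \eqref{floquet} shows that $L(w)$ differs from $A(w)$ only in the entry $(0,0)$, which is
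\begin{align*}
\rho(w)=\frac12\sum_\gamma v_\gamma v_{1/\gamma}\frac{w+\gamma}{w-\gamma}.
\end{align*}
With $A'=(A_{ij})_{i,j=1}^{N-1}$ we then have
\begin{align}\label{specialdet}
\det(z-L(w))=\det(z-A(w))-\rho(w)\det(z-A').
\end{align}

\begin{lemma}\label{exists}
Regular points exist.
\end{lemma}
\begin{proof}
Take \eqref{special} with all $v_\gamma=1$, and let $a_0=\dots=a_{N-2}=1$ and $a_{N-1}=2$. The vector $\sigma_0$ is cyclic for $g$, so $L\in\cM$. The matrix $A'$ has the distinct eigenvalues $2\mathrm i\cos(\pi k/N)$, $1\leq k\leq N-1$, with eigenvectors $(\mathrm i^n\sin(\pi kn/N))_{n=1}^{N-1}$. By \eqref{specialdet}, $F(z,\gamma)$ is a nonzero multiple of $\det(z-A')$. This gives (R1).

The eigenvectors of $L(w)$ with eigenvalue $z$ correspond to the solutions of
\begin{align*}
a_n\psi_{n+1}-a_{n-1}\psi_{n-1}+\rho_n\psi_n=z\psi_n
\end{align*}
with $\psi_{n+N}=w\psi_n$, where $\rho_n=\rho(w)$ if $N\mid n$ and $\rho_n=0$ otherwise. If (R2) fails, every solution of this recurrence has the multiplier $w$. The Wronskian $a_n(\psi_n\phi_{n+1}-\psi_{n+1}\phi_n)$ of two independent solutions changes sign at each step, so $w^2=(-1)^N$.

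Now take the solution with $\psi_0=0$ and $\psi_1=1$. Then $\psi_N=0$, so $(\psi_1,\dots,\psi_{N-1})$ is an eigenvector of $A'$, and $|\psi_{N-1}|=1$. The recurrence at $n=N$ gives $w=\psi_{N+1}=2\psi_{N-1}$. Hence $|w|=2$, a contradiction.
\end{proof}

\begin{lemma}\label{casimirs}
At least $c$ of the coefficients of $\det(w-g)$ and $F(0,w)$ are independent.
\end{lemma}
\begin{proof}
These coefficients define a polynomial map on the irreducible variety $\tM$, and it suffices to show that its image has dimension at least $c$. Let $g$ have $s$ pairs of eigenvalues $\gamma_i^{\pm1}\neq\pm1$. Then $2s=r-1$ for odd $r$, and $2s=r-1+\epsilon$ for even $r$. The polynomials $\det(w-g)$ form an $s$-dimensional family. We fix $g$ and count the parameters in $\det L(w)$.

Let $N$ be odd. Take \eqref{special} with $a_1=\dots=a_{N-1}=1$. Then $\det A'=1$ and
\begin{align*}
\det L(w)=a_0(w-w^{-1})+\rho(w).
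\end{align*}
The products $v_\gamma v_{1/\gamma}$ are $r-s$ free parameters, and $a_0$ is one more. The total is $s+(r-s+1)=c$.

Let $N$ be even. Take $a_1=\dots=a_{N-2}=1$ and
\begin{align*}
\sigma_0=\sum_{i=1}^se_{1/\gamma_i},\qquad\sigma_1=\sum_{i=1}^sv_ie_{\gamma_i},\qquad\sigma_2=\dots=\sigma_{N-1}=0.
\end{align*}
By \eqref{floquet}, $L(w)_{ij}=0$ when $i-j$ is even. By \eqref{skew}, $\det L(w)=\beta(w)\beta(w^{-1})$, where $\beta$ is the minor with even rows and odd columns:
\begin{align*}
\beta(w)=a_0-\frac{a_{N-1}}{w}+\sum_{i=1}^s\frac{v_i\gamma_i}{w-\gamma_i}.
\end{align*}
These functions form a vector space of dimension $s+2$. Write $\beta=P(w)/(w\prod_i(w-\gamma_i))$ with $\deg P\leq s+1$. Then $\det L(w)$ determines $P(w)P(w^{-1})$, which leaves finitely many choices for $P$. The total is $s+(s+2)=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemmas \ref{independent} and \ref{exists}, the $d$ vector fields $X_{H_k}$, $k\in\cK$, are independent at one point, and hence generically. By Proposition \ref{hamC} they span an isotropic subspace of the tangent space to the symplectic leaf. So the generic rank is at least $2d$. By Proposition \ref{hamC} and Lemma \ref{casimirs}, it is at most $\dim\cM-c=2d$.

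At a generic point, consider a linear relation among the $dH_k$, $k\in\cK$, and the differentials of $c$ independent Casimir functions. Applying the Poisson tensor shows that the coefficients of the $dH_k$ vanish. Then the remaining coefficients vanish as well.
\end{proof}

\subsection{Spectral Curve and Prym Variety}
Let $\cF$ be the affine space of all polynomials of the form \eqref{F}. For fixed $j$, the symmetry in \eqref{F} leaves $n_j$ free coefficients $F_{jk}$, where $2n_j=r+1$ for odd $r$ and $2n_j=r+1+(-1)^j\eta$ for even $r$. The parameter $\varpi$ makes up for the normalisation $F_{N,r+1}=1$. Hence
\begin{align}\label{count}
\dim\cF=\sum_{j=0}^Nn_j=d+c,\qquad\sum_{j=1}^{N-1}n_j=d.
\end{align}

\begin{theorem}\label{thmPrym}
The map $\tM\to\cF$ is dominant. For generic $F\in\cF$, all data with spectral polynomial $F$ give regular points of $\cM$, and the following hold.
\begin{enumerate}
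\item The smooth completion $\Gamma$ of $\{F=0\}$ has genus $(N-1)(r+1)$. It carries the involution $\iota(z,w)=(-z,w^{-1})$, and the Prym variety $(1-\iota)\operatorname{Jac}\Gamma$ has dimension $d$.
\item Let $P_+$ and $P_-$ be the points with $w=\infty$ and $w=0$. Let $\psi$ be the eigenvector of $L(w)$ normalised by $\psi_0=1$, and let $\mathcal D$ be its pole divisor on $\Gamma\setminus\{P_\pm\}$. For every holomorphic differential $\omega$,
\begin{align}\label{linear}
\p_{t_k}\int^{\mathcal D}\omega=\Res_{P_+}z^k(\omega-\iota^*\omega).
\end{align}
So $\mathcal D$ moves linearly on a translate of the Prym variety. The velocities of the flows span its tangent space.
\end{enumerate}
\end{theorem}
\begin{proof}
The coefficient of $z^N$ in $F$ is $w\det(w-g)$, so $F$ determines $\det(z-L(w))$. By Newton's identities the $H_k$ are polynomials in the coefficients of $F$. Theorem \ref{thmC} and \eqref{count} now give dominance.

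The linear span of $\cF$ contains $w^{r+1}+\eta w$ and $z(w^{r+1}-\eta w)$. Their common zeros in $\C\times\C^*$ are the finitely many points with $z=0$ and $w^r=-\eta$, and there the second polynomial has nonzero derivative in $z$. By Bertini's theorem, a generic curve $F=0$ is smooth in $\C\times\C^*$. For generic $F$ we also have $\varpi\neq0$, and $F(0,w)$ has simple roots, because $w^{r+2}+\eta$ does. Condition (R1) is an open condition on $F$, so it holds generically by Lemma \ref{exists}.

Take data with such an $F$. If the $\sigma_n$ spanned a proper subspace, it would be $g$-invariant. Then $L(w)$ would have no pole at some eigenvalue $\gamma$, and $F(z,\gamma)$ would vanish identically, contrary to (R1). So $L\in\cM$. At a point where $z-L(w)$ has corank at least two, its adjugate vanishes and the curve is singular. This proves (R2).

(1) The Newton polygon of $F$ has vertices $(0,0)$, $(N,1)$, $(N,r+1)$ and $(0,r+2)$. The slanted edges are primitive, and the polynomials of the vertical edges have simple roots. So $F$ is nondegenerate with respect to its polygon. For such a polynomial the curve is irreducible, and the interior lattice points label a basis of holomorphic differentials \cite{khovanskii78}:
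\begin{align*}
\omega_{jk}=\frac{z^jw^k}{wF_w}\,\frac{dz}{z},\qquad1\leq j\leq N-1,\quad1\leq k\leq r+1.
\end{align*}
This gives the genus. By \eqref{symF}, $\iota$ acts on $\Gamma$ and $\iota^*\omega_{jk}=-(-1)^j\eta\,\omega_{j,r+2-k}$. Hence the anti-invariant differentials form a space of dimension $\sum_{j=1}^{N-1}n_j=d$.

(2) We use the residue argument of \cite{griffiths85,vmm79}. The points $P_\pm$ correspond to the slanted edges. They are exchanged by $\iota$, and $z^{-1}$ is a local parameter at both. Put $w=\zeta^N$ and $\Delta=\diag(1,\zeta,\dots,\zeta^{N-1})$. Then $\Delta^{-1}L(w)\Delta$ equals $\zeta C+O(1)$ as $\zeta\to\infty$ and $-\zeta^{-1}C^\top+O(1)$ as $\zeta\to0$, where $C$ is the cyclic shift with weights $a_n$. The eigenvalues of $C$ are nonzero and distinct, and the eigenvectors of $C$ and $C^\top$ have no zero entries. So $\psi_n$ is asymptotic to a nonzero multiple of $z^{\pm n}$ at $P_\pm$.

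The Lax equation gives $\p_{t_k}\psi=Y_k(w)\psi-\lambda\psi$, where $\lambda=(Y_k(w)\psi)_0$. Since $Y_k-L^k$ is lower triangular, $\lambda=z^k+O(1)$ at $P_+$. Transposing and using \eqref{skew} gives $\lambda=-(-z)^k+O(1)$ at $P_-$.

Away from $P_\pm$ the eigenline depends holomorphically on the point and on the time, by (R1) and (R2). Let $\hat\psi$ be a local nonvanishing section of it, so that $\mathcal D$ is the zero divisor of $\hat\psi_0$. As $Y_k(w)$ is holomorphic there, so is $\lambda-\p_{t_k}\log\hat\psi_0$. Hence the residues of $\lambda\omega$ away from $P_\pm$ add up to $-\p_{t_k}\int^{\mathcal D}\omega$. The residue theorem now gives \eqref{linear}.

The right hand side of \eqref{linear} is constant in time and vanishes for invariant $\omega$. If it vanishes for all $k$ and $\omega$ is anti-invariant, then the Taylor series of $\omega$ at $P_+$ is zero, so $\omega=0$. This proves the last two claims.
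\end{proof}

\begin{corollary}
For real data $(a,\sigma,g)$, every flow exists for all time and stays bounded. For generic real data, the real level set of $F$, taken modulo $O(r,\mathbb R)$, is a finite union of $d$-dimensional tori on which all flows are linear.
\end{corollary}
\begin{proof}
By \eqref{H12}, the value of $H_1$ bounds the $\sigma_n$, and the value of $H_2$ then bounds the $a_n$. This gives the first claim and shows that real level sets of $F$ are compact. A generic $F$ is a regular value of $\tM\to\cF$, and $O(r,\mathbb R)$ acts freely on its level set by Theorem \ref{thmPrym}. The quotient is a compact manifold of dimension $N(r+1)-(d+c)=d$. By Lemma \ref{independent}, the commuting fields $X_{H_k}$, $k\in\cK$, form a frame on it. So each component is a torus. The other flows commute with this frame and are therefore linear too.
\end{proof}

\begin{remark}
For $r=1$ we have $\cK=\{1,\dots,N-1\}$, and the curve is
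\begin{align*}
\varpi(w^3+\eta)=P(z)w^2+\eta P(-z)w,
\end{align*}
with $P$ monic of degree $N$. It has genus $2N-2$, and the Prym variety has dimension $N-1$. Special curves of this shape arise from a different system, the spin chains of Krichever and Phong \cite{kp00}.
\end{remark}

\section{Skew symmetric reduction and the B-Toda hierarchy of rank $2r$}\label{sec:B}
The skew symmetric case is treated in \cite{ly19} through a decomposition of $m_\infty$ into $2\times2$ blocks. We factorise $\alpha\alpha^\top-m_\infty$ instead. For $r=1$ this is the matrix that links the Bures ensemble to the Cauchy two-matrix model in \cite{fk16}. The factorisation treats even and odd sites alike and works for every $r$.

\subsection{Rank $2r$ Shift Condition and Local Flows}
Let $m_\infty$ and $\alpha$ satisfy \eqref{shiftB} and \eqref{time}, and put $\mu=\frac12(\alpha\alpha^\top-m_\infty)$. Then $\mu$ evolves by the same rule as $m_\infty$, and \eqref{shiftB} is equivalent to
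\begin{align}\label{mu}
\mu+\mu^\top=\alpha\alpha^\top,\qquad\Lambda\mu=(\Lambda\mu)^\top.
\end{align}
Assume that the leading principal minors of $\mu$ are nonzero, and write $\mu=S_1^{-1}S_2$ with $S_1$ lower and $S_2$ upper triangular. For $S=DS_2^{-\top}$ with $D$ diagonal, the matrix $S\mu S^\top$ is lower triangular. Choose $D$ so that its diagonal entries equal $2$, and define
\begin{align*}
K=(S\mu S^\top)^{-1},\qquad J=S\Lambda\mu S^\top,\qquad\nu=KS\alpha.
\end{align*}

\begin{proposition}\label{flowsB}
The Lax matrix factorises as $S\Lambda S^{-1}=JK$. Here $J$ is symmetric and tridiagonal, $K=\pi_-(\nu\nu^\top)$, and the rows of $\nu$ satisfy $\nu_n\cdot\nu_n=1$. With $W_k=\pi_+((JK)^k)-\pi_+((KJ)^k)^\top$, the flows are the local polynomial equations
\begin{align}\label{hierB}
\p_{t_k}J=W_kJ+JW_k^\top,\qquad\p_{t_k}K=-W_k^\top K-KW_k,\qquad\p_{t_k}\nu=-W_k^\top\nu.
\end{align}
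Every such pair $(J,\nu)$ with all $J_{n,n+1}\neq0$ comes from a solution of \eqref{shiftB}.
\end{proposition}
\begin{proof}
The factorisation follows from the definitions. The matrix $J=S\Lambda S^{-1}K^{-1}$ is Hessenberg, and it is symmetric by \eqref{mu}, so it is tridiagonal. Also
\begin{align*}
K+K^\top=K(K^{-1}+K^{-\top})K^\top=\nu\nu^\top.
\end{align*}
As $K$ is lower triangular with diagonal $\frac12$, this gives the claims about $K$ and $\nu$.

Let $Z=(\p_{t_k}S)S^{-1}$ and $W=Z+(JK)^k$. Then
\begin{align*}
\p_{t_k}J=WJ+JW^\top,\quad\p_{t_k}K^{-1}=WK^{-1}+K^{-1}W^\top,\quad\p_{t_k}(S\alpha)=WS\alpha.
\end{align*}
Multiplying the second equation by $K$ on the left, we find
\begin{align*}
W^\top=K\p_{t_k}K^{-1}-KZK^{-1}-(KJ)^k.
\end{align*}
The first term on the right is strictly lower triangular, and $KZK^{-1}$ is lower triangular with diagonal $Z_0$. Comparing with the definition of $W$ gives
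\begin{align*}
W_+&=((JK)^k)_+,&W_0&=Z_0+((JK)^k)_0,\\
(W^\top)_+&=-((KJ)^k)_+,&W_0&=-Z_0-((KJ)^k)_0.
\end{align*}
Hence $W=W_k$, which is banded, and
\begin{align}\label{Z0}
Z_0=-\tfrac12\big((JK)^k+(KJ)^k\big)_0.
\end{align}
Equations \eqref{hierB} follow. They are local because $JK$ and $KJ$ are Hessenberg.

For the converse, construct $S$ from $JK$ as in Proposition \ref{flowsC}. Then $\mu=S^{-1}K^{-1}S^{-\top}$ and $\alpha=S^{-1}K^{-1}\nu$ satisfy \eqref{mu}.
\end{proof}

We call \eqref{hierB} the \emph{B-Toda hierarchy of rank $2r$}. Write $b_n=J_{nn}$, $q_n=J_{n,n+1}$ and $\kappa_n=\frac12q_n\,\nu_n\cdot\nu_{n+1}$. The first flow is
\begin{align}\label{firstB}
\begin{aligned}
\p_{t_1}b_n&=q_n^2-q_{n-1}^2+2b_n(\kappa_n-\kappa_{n-1}),\\
\p_{t_1}q_n&=\tfrac12q_n(b_{n+1}-b_n)+q_n(\kappa_{n+1}-\kappa_{n-1}),\\
\p_{t_1}\nu_n&=\tfrac12(q_n\nu_{n+1}-q_{n-1}\nu_{n-1})-(\kappa_n-\kappa_{n-1})\nu_n.
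\end{aligned}
\end{align}

\begin{remark}
For $r=1$ we can choose the signs in $D$ so that $\nu_n=1$. In the variables $u_n=\frac12q_{n-1}$ and $p_n=\frac12(b_n+q_{n-1}+q_n)$, equation \eqref{firstB} is the B-Toda lattice
\begin{align*}
\p_{t_1}u_n=u_n(p_n-p_{n-1}),\qquad\p_{t_1}p_n=u_{n+1}(p_{n+1}+p_n)-u_n(p_n+p_{n-1}).
\end{align*}
The leading minors of $\mu$ are $2^{-n}\htau_n^2$, where $\htau_n$ are the even and odd Pfaffian tau functions of \cite{ly19}. So $S_{nn}=\pm2\htau_n/\htau_{n+1}$. It follows that $u_n=\pm\htau_{n-1}\htau_{n+1}/\htau_n^2$ and, by \eqref{Z0}, $p_n=\p_{t_1}\log(\htau_{n+1}/\htau_n)$. Thus \eqref{hierB} with $r=1$ is the nonlinear form of the whole B-Toda hierarchy of \cite{ly19}.
\end{remark}

\subsection{Hamiltonian Structure and Miura Maps}
Let $\cN$ be the set of bi-infinite pairs $(J,K)$ of the following kind. The matrix $J$ is periodic, symmetric and tridiagonal, with all $q_n\neq0$. The matrix $K$ equals $\pi_-(\nu\nu^\top)$, where the $\nu_n$ span $\C^r$ and
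\begin{align*}
\nu_n\cdot\nu_n=1,\qquad\nu_{n-N}=g\nu_n,\qquad g\in O(r),\quad\det g=\epsilon.
\end{align*}
For $r=1$ we fix the signs by $\nu_0=\dots=\nu_{N-1}=1$. The data $(b,q,\nu,g)$ then form an irreducible variety for every $r$. As in Section \ref{sec:C}, $\cN$ is a manifold, of dimension $2N+N(r-1)=N(r+1)$.

\begin{proposition}\label{hamB}
Give each of $J$ and $K$ the quadratic bracket, with $\{J_{ij},K_{kl}\}=0$. This makes $\cN$ a Poisson manifold, and \eqref{hierB} is the Hamiltonian flow of $\hat H_k=\frac1k\Tr(JK)^k$.
\end{proposition}
\begin{proof}
By \eqref{quad} and \eqref{quad2}, Hamiltonian vector fields keep $J$ symmetric and Hessenberg, and they keep $K$ lower triangular with diagonal $\frac12$. As in Proposition \ref{hamC}, they act on $K$ through $\dot\nu=Y_f\nu$, $\dot g=0$. So they are tangent to $\cN$.

The gradients of $\hat H_k$ with respect to $J$ and $K$ are $K(JK)^{k-1}$ and $(JK)^{k-1}J$. The corresponding matrices $Y_f$ in \eqref{quad} are $W_k$ and $-W_k^\top$.
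\end{proof}

\begin{remark}
For $r=1$ and $\epsilon=1$, the matrix $K$ is constant and the bracket reduces to
\begin{align*}
\{b_n,b_{n+1}\}&=2q_n^2,&\{b_n,q_n\}&=b_nq_n,\\
\{q_n,b_{n+1}\}&=q_nb_{n+1},&\{q_n,q_{n+1}\}&=\tfrac12q_nq_{n+1}.
\end{align*}
The Hamiltonian $\frac12\sum b_n$ generates the Toda lattice, and $\hat H_1=\sum(\frac12b_n+q_n)$ generates the B-Toda lattice.
\end{remark}

Now consider pairs $(B,K)$, where $K$ is as above and $B$ is periodic and lower bidiagonal, with $B_{nn}=x_n$ and $B_{n+1,n}=y_n$. The Sklyanin bracket on $B$ is
\begin{align*}
\{x_n,y_n\}=\tfrac12x_ny_n,\qquad\{y_n,x_{n+1}\}=\tfrac12y_nx_{n+1}.
\end{align*}
Define the Miura maps
\begin{align*}
\Phi_B(B,K)=(BB^\top,K),\qquad\Phi_C(B,K)=B^\top KB.
\end{align*}
Both leave $g$ unchanged. In coordinates they are
\begin{subequations}
\begin{align}
b_n&=x_n^2+y_{n-1}^2,&q_n&=x_ny_n,\label{miuraB}\\
\sigma_n&=x_n\nu_n+y_n\nu_{n+1},&a_n&=\tfrac12y_nx_{n+1}.\label{miuraC}
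\end{align}
\end{subequations}
For the first flows with $r=1$, a lattice mapping to both the B-Toda and the C-Toda lattice was obtained in \cite{chang25} from identities between determinants and Pfaffians.

\begin{proposition}\label{miura}
On a generic set of pairs $(B,K)$, the maps $\Phi_B$ and $\Phi_C$ are local isomorphisms of Poisson manifolds, with dense images in $\cN$ and $\cM$. Moreover,
\begin{align}\label{same}
\begin{gathered}
\hat H_k\circ\Phi_B=H_k\circ\Phi_C,\\
\det\big(z-(BB^\top K)(w)\big)=\det\big(z-(B^\top KB)(w)\big).
\end{gathered}
\end{align}
\end{proposition}
\begin{proof}
The maps are Poisson by Lemma \ref{congruence}. They are induced by the $O(r)$-equivariant maps \eqref{miuraB} and \eqref{miuraC} between irreducible varieties of the same dimension. At a point with all $y_n=0$ and all $x_n\neq0$, their differentials are
\begin{align*}
db_n&=2x_n\,dx_n,&dq_n&=x_n\,dy_n,\\
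d\sigma_n&=\nu_n\,dx_n+x_n\,d\nu_n+\nu_{n+1}\,dy_n,&da_n&=\tfrac12x_{n+1}\,dy_n.
\end{align*}
Since $\nu_n\cdot d\nu_n=0$, both differentials are invertible. They are therefore generically invertible, and both maps are dominant. The identities \eqref{same} hold because $BB^\top K$ and $B^\top KB$ are the two products of $B$ and $B^\top K$.
\end{proof}

\subsection{Liouville Integrability}
We keep the notation \eqref{cd} and \eqref{gaps}, and put
\begin{align*}
\hat F(z,w)=w\det(w-g)\det\big(z-J(w)K(w)\big).
\end{align*}

\begin{theorem}\label{thmB}
For all $r\geq1$, $N\geq2$ and $\epsilon=\pm1$, the B-Toda hierarchy of rank $2r$ is Liouville integrable on $\cN$. The bracket has generic rank $2d$. The coefficients of $\det(w-g)$ and $\hat F(0,w)$ are Casimir functions, and all $\hat H_k$ are in involution. The $\hat H_k$ with $k\in\cK$, together with $c$ of these Casimir functions, are generically independent.

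For generic $(J,K)$, the curve $\hat F=0$ is as in Theorem \ref{thmPrym}, and the correspondence $\Phi_C\circ\Phi_B^{-1}$ carries the flows to the linear flows \eqref{linear} on its Prym variety.
\end{theorem}
\begin{proof}
By Proposition \ref{miura}, near a generic point of $\cN$ a branch of $\Phi_C\circ\Phi_B^{-1}$ is a Poisson isomorphism onto a neighbourhood of a generic point of $\cM$. It pulls $H_k$, $F$ and $\det(w-g)$ back to $\hat H_k$, $\hat F$ and $\det(w-g)$. So all the claims hold generically, by Proposition \ref{hamC} and Theorems \ref{thmC} and \ref{thmPrym}. The vanishing of the Poisson brackets extends to all of $\cN$ by continuity.
\end{proof}

\section{Concluding remarks}\label{sec:end}
The Hamiltonian vector fields of the quadratic bracket act by congruence, and congruence preserves the rank of $L+L^\top$. This explains why the rank shift conditions are Hamiltonian reductions. On periodic data the resulting systems are Liouville integrable in every rank, and the traces of powers of the Lax matrix already supply all the Hamiltonians that are needed.

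Several questions are not addressed here. Our independence statements concern generic symplectic leaves, and leaves on which $g$ has repeated eigenvalues need a separate count. In the skew symmetric case we treated the Bures form \eqref{shiftB}, and not an arbitrary skew symmetric right hand side of finite rank. It would also be useful to invert \eqref{linear} in terms of Prym theta functions, and to decide whether the hierarchies have a second local Poisson structure.

\small
\begin{thebibliography}{99}

\bibitem{ahvm99}
M. Adler, E. Horozov and P. van Moerbeke.
\newblock The Pfaff lattice and skew-orthogonal polynomials.
\newblock {\em Int. Math. Res. Notices}, 11: 569--588, 1999.

\bibitem{avm99}
M. Adler and P. van Moerbeke.
\newblock The spectrum of coupled random matrices.
\newblock {\em Ann. of Math. (2)}, 149: 921--976, 1999.

\bibitem{afr22}
J. Avan, L. Frappat and E. Ragoucy.
\newblock Integrable quadratic structures in peakon models.
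\newblock {\em SciPost Phys.}, 2022.

\bibitem{bgs09}
M. Bertola, M. Gekhtman and J. Szmigielski.
\newblock The Cauchy two-matrix model.
\newblock {\em Commun. Math. Phys.}, 287: 983--1014, 2009.

\bibitem{bgs10}
M. Bertola, M. Gekhtman and J. Szmigielski.
\newblock Cauchy biorthogonal polynomials.
\newblock {\em J. Approx. Theory}, 162: 832--867, 2010.

\bibitem{bcrr17}
A. Brini, G. Carlet, S. Romano and P. Rossi.
\newblock Rational reductions of the 2D-Toda hierarchy and mirror symmetry.
\newblock {\em J. Eur. Math. Soc.}, 19: 835--880, 2017.

\bibitem{cd26}
S. Carpentier and M. Dell'Atti.
\newblock Matrix dressing beyond Pfaff--Toda.
\newblock arXiv: 2609.12970, 2026.

\bibitem{chang25}
X.-K. Chang.
\newblock On isospectral flows related to (dual) cubic strings: Novikov, DP peakons and B, C-Toda lattices.
\newblock arXiv: 2509.04828, 2025.

\bibitem{chhl18}
X.-K. Chang, Y. He, X.-B. Hu and S.-H. Li.
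\newblock Partial-skew-orthogonal polynomials and related integrable lattices with Pfaffian tau-functions.
\newblock {\em Commun. Math. Phys.}, 364: 1069--1119, 2018.

\bibitem{chl18}
X.-K. Chang, X.-B. Hu and S.-H. Li.
\newblock Degasperis--Procesi peakon dynamical system and finite Toda lattice of CKP type.
\newblock {\em Nonlinearity}, 31: 4746, 2018.

\bibitem{chlz18}
X.-K. Chang, X.-B. Hu, S.-H. Li and J.-X. Zhao.
\newblock An application of Pfaffians to multipeakons of the Novikov equation and the finite Toda lattice of BKP type.
\newblock arXiv: 1712.00965, 2017.

\bibitem{clty20}
X.-K. Chang, S.-H. Li, S. Tsujimoto and G.-F. Yu.
\newblock Two-parameter generalisations of Cauchy bi-orthogonal polynomials and integrable lattices.
\newblock arXiv: 2007.05998, 2020.

\bibitem{cm13}
L. Chekhov and M. Mazzocco.
\newblock Poisson algebras of block-upper-triangular bilinear forms and braid group action.
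\newblock {\em Commun. Math. Phys.}, 322: 49--71, 2013.

\bibitem{cm17}
L. Chekhov and M. Mazzocco.
\newblock On a Poisson homogeneous space of bilinear forms with a Poisson--Lie action.
\newblock {\em Russian Math. Surveys}, 72: 1109--1156, 2017.

\bibitem{fv01}
R. L. Fernandes and P. Vanhaecke.
\newblock Hyperelliptic Prym varieties and integrable systems.
\newblock {\em Commun. Math. Phys.}, 221: 169--196, 2001.

\bibitem{fk16}
P. Forrester and M. Kieburg.
\newblock Relating the Bures measure to the Cauchy two-matrix model.
\newblock {\em Commun. Math. Phys.}, 342: 151--187, 2016.

\bibitem{griffiths85}
P. Griffiths.
\newblock Linearizing flows and a cohomological interpretation of Lax equations.
\newblock {\em Amer. J. Math.}, 107: 1445--1484, 1985.

\bibitem{gwrc24}
W. Guan, S. Wang, W. Rui and J. Cheng.
\newblock Lax structure and tau function for large BKP hierarchy.
\newblock arXiv: 2404.09815, 2024.

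\bibitem{hit01}
R. Hirota, M. Iwao and S. Tsujimoto.
\newblock Soliton equations exhibiting Pfaffian solutions.
\newblock {\em Glasgow Math. J.}, 43A: 33--41, 2001.

\bibitem{khovanskii78}
A. Khovanskii.
\newblock Newton polyhedra and the genus of complete intersections.
\newblock {\em Funct. Anal. Appl.}, 12: 38--46, 1978.

\bibitem{kp00}
I. Krichever and D. H. Phong.
\newblock Spin chain models with spectral curves from M theory.
\newblock {\em Commun. Math. Phys.}, 213: 539--574, 2000.

\bibitem{kz21}
I. Krichever and A. Zabrodin.
\newblock Constrained Toda hierarchy and turning points of the Ruijsenaars--Schneider model.
\newblock arXiv: 2109.05240, 2021.

\bibitem{kz22}
I. Krichever and A. Zabrodin.
\newblock Toda lattice with constraint of type B.
\newblock {\em Physica D}, 453: 133827, 2023.

\bibitem{ll19}
C. Li and S.-H. Li.
\newblock The Cauchy two-matrix model, C-Toda lattice and CKP hierarchy.
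\newblock {\em J. Nonlinear Sci.}, 29: 3--27, 2019.

\bibitem{lp89}
L.-C. Li and S. Parmentier.
\newblock Nonlinear Poisson structures and $r$-matrices.
\newblock {\em Commun. Math. Phys.}, 125: 545--563, 1989.

\bibitem{lsyz23}
S.-H. Li, Y. Shi, G.-F. Yu and J.-X. Zhao.
\newblock Matrix-valued Cauchy bi-orthogonal polynomials and a novel noncommutative integrable lattice.
\newblock arXiv: 2212.14512.

\bibitem{ly19}
S.-H. Li and G.-F. Yu.
\newblock Rank shift conditions and reductions of 2d-Toda theory.
\newblock arXiv: 1908.08725, 2019.

\bibitem{lywc24}
Y. Liu, X. Yan, J. Wang and J. Cheng.
\newblock Generalized bigraded Toda hierarchy.
\newblock arXiv: 2405.19952, 2024.

\bibitem{manas26}
M. Ma\~nas.
\newblock Multiple skew orthogonality of mixed type and the multicomponent Pfaff--Toda hierarchy.
\newblock arXiv: 2612.00619, 2026.

\bibitem{or89}
W. Oevel and O. Ragnisco.
\newblock $R$-matrices and higher Poisson brackets for integrable systems.
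\newblock {\em Physica A}, 161: 181--220, 1989.

\bibitem{qz26}
H. Qu and Q. Zhao.
\newblock Bihamiltonian structure of the $(n,1)$-type rational reductions of the 2D-Toda hierarchy.
\newblock arXiv: 2606.23167, 2026.

\bibitem{schrader14}
G. Schrader.
\newblock Integrable systems from the classical reflection equation.
\newblock arXiv: 1405.5506, 2014.

\bibitem{sts83}
M. Semenov-Tian-Shansky.
\newblock What is a classical $r$-matrix?
\newblock {\em Funct. Anal. Appl.}, 17: 259--272, 1983.

\bibitem{sklyanin88}
E. Sklyanin.
\newblock Boundary conditions for integrable quantum systems.
\newblock {\em J. Phys. A}, 21: 2375--2389, 1988.

\bibitem{tsuchida18}
T. Tsuchida.
\newblock On a new integrable generalization of the Toda lattice and a discrete Yajima--Oikawa system.
\newblock arXiv: 1808.03261, 2018.

\bibitem{vmm79}
P. van Moerbeke and D. Mumford.
\newblock The spectrum of difference operators and algebraic curves.
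\newblock {\em Acta Math.}, 143: 93--154, 1979.

\end{thebibliography}

\end{document}
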